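\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\oN}{\overline{\mathbf N}}
\newcommand{\TT}{\mathbb T}
\newcommand{\rM}{\mathrm M}
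\newcommand{\rS}{\mathrm S}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\title[Eigenvarieties via Frobenius and Serre vanishing]{Eigenvarieties for cuspforms of PEL type via Frobenius and Serre vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Brasca's theorem that the finite slope overconvergent cuspforms on an unramified PEL Shimura variety of type (A) or (C) with dense ordinary locus are parametrized by an equidimensional eigenvariety. A power of Frobenius and its trace make the cuspforms a direct summand of the forms vanishing to high order along the boundary, and the latter are controlled by Serre's vanishing theorem. This replaces both the relative vanishing theorem for the minimal compactification and the theory of small formal Banach sheaves.
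\end{abstract}

\maketitle

\section*{Introduction}

A $p$-adic eigenform of finite slope is expected to move in a family when its weight varies. For elliptic modular forms this is the work of Hida, Coleman, and Coleman--Mazur. Andreatta, Iovita, and Pilloni \cite{AIP} proved it for Siegel cuspforms by interpolating the automorphic sheaves, and Brasca \cite{Br} extended their construction to PEL Shimura varieties with dense ordinary locus. The purpose of this paper is to simplify the proof of Brasca's theorem.

To apply Buzzard's machine \cite{Bu}, one must show that the Banach module of families of cuspforms is projective and specializes onto the cuspforms of each weight. This is the hard point, because the neighbourhoods of the ordinary locus in a toroidal compactification are not affinoid. In \cite{AIP,Br} it takes three steps. First, the ideal of the boundary has no higher direct images on the integral minimal compactification; in general this is a theorem of Lan \cite[Theorem~8.2.1.2]{LanOrd}. Second, the computation with boundary charts is repeated on normalized formal models with level at $p$. Third, the modular sheaves are pushed to the minimal compactification and treated there as small formal Banach sheaves. Stroh \cite{St} and Lan--Stroh \cite{LSt} shortened the first step for large $p$. Boxer and Pilloni \cite{BP} obtain vanishing theorems and eigenvarieties in much greater generality, from the affineness of the Hodge--Tate period map on perfectoid Shimura varieties. Our proof uses none of the three steps and no perfectoid spaces.

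Let us state the results. Let $Y$ be a PEL Shimura variety of type (A) or (C), let $p>2$ be unramified in the PEL datum, and suppose that the ordinary locus is dense modulo $p$. The weight space $\cW$ is an increasing union of affinoids $\cW(w)$. Let $(v,w)$ be any admissible pair of radii of overconvergence and analyticity (Section~\ref{sec:sheaves}). The following two theorems are those of \cite{Br}. The first provides the setting and the second is the main result.

\begin{thmA}
For $\chi\in\cW(w)$ there are Banach spaces $\rS^\chi_{v,w}\subset\rM^\chi_{v,w}$ of $v$-overconvergent, $w$-analytic cuspforms and modular forms of Iwahori level. They are spaces of sections of sheaves that vary analytically with $\chi$, so that there are modules of families $\rS^\cU_{v,w}\subset\rM^\cU_{v,w}$ for affinoid opens $\cU\subset\cW(w)$. The Hecke algebra $\TT$ acts on all of these, and it contains a completely continuous operator $U$. Eigenforms of dominant algebraic weight and small slope are classical (Theorem~\ref{thm:class}).
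\end{thmA}

\begin{thmB}
There is a rigid space $\cE_{v,w}\to\cW(w)\times\mathbb A^1$, finite over the spectral variety of $U$, with the following properties.
\begin{enumerate}
\item It is equidimensional of dimension $\dim\cW$ and locally finite over $\cW(w)$. Its points above $\chi$ are the finite slope systems of eigenvalues of $\TT$ in $\rS^\chi_{v,w}$, and the map to $\mathbb A^1$ is the inverse of the $U$-eigenvalue. The spaces $\cE_{v,w}$ are the restrictions of a single eigenvariety $\cE\to\cW$.
\item The system of eigenvalues of a finite slope eigenform $f\in\rS^\chi_{v,w}$ deforms to a family of systems of eigenvalues appearing in $\rS^\cU_{v,w}$, for some affinoid open $\cU\ni\chi$.
\item If $\cE_{v,w}\to\cW(w)$ is unramified at the point of $f$, then $f$ is the specialization of a finite slope eigenform in $\rS^\cU_{v,w}$, for some affinoid open $\cU\ni\chi$.
\end{enumerate}
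\end{thmB}

The idea is as follows. Near the ordinary locus, $\cO(-E)$ is ample for a suitable divisor $E$ supported on the boundary. On a finite cover the modular sheaf is constant modulo $p$. Serre's theorem therefore gives projectivity and base change for the forms that vanish along a large multiple $mE$. Division by the canonical subgroup defines a map $\phi$ that multiplies by $p$ the valuations of the periods of a degenerating abelian variety. For large $e$ we thus get maps
\[
\{\text{cuspforms}\}\xrightarrow{\ (\phi^e)^*\ }\{\text{forms vanishing along }mE\}\xrightarrow{\ \mathrm{trace}\ }\{\text{cuspforms}\}
\]
whose composite is a nonzero constant. Both properties pass to direct summands.

Combining a split endomorphism with Serre vanishing is a classical device, as in Frobenius splitting \cite{MR} and in the multiplication maps of toric varieties \cite{Fu}. The closest precedent is \cite[\S4.1]{BP}, where such an argument, with the same divisor $E$, is applied to coherent automorphic bundles on the torus embeddings of the completed boundary charts. Our contribution is to apply it globally, with the Frobenius of the overconvergent locus, directly to the Banach modules of families. Reducing a \v Cech complex of Banach modules modulo a uniformizer is taken from the appendix of \cite{AIP}. The remaining material is essentially known, and we prove it in order to be independent of the lemmas of \cite{Br}. The definitions, the deduction of (3), and the classicity argument follow \cite{AIP,Br}. The use of the Hodge--Tate map at full level follows \cite{PS,CHJ,BP}, and the degree argument for Hecke correspondences is that of \cite{Pi,BPS}.

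In Section~\ref{sec:PEL} we state the facts we use about compactifications and canonical subgroups. Sections~\ref{sec:sheaves}, \ref{sec:forms}, and~\ref{sec:hecke} construct the forms and the Hecke operators. Section~\ref{sec:eigen} contains the new argument and the proof of Theorem~B. Section~\ref{sec:class} completes Theorem~A; like \cite{Br}, it relies on the analytic continuation theorem of \cite{BPS}, which is not needed for Theorem~B.

\subsection*{Open questions}
We prove projectivity for a cofinal set of pairs $(v,w)$. This gives Theorem~B for all pairs, since finite slope forms do not depend on the radii. We do not know whether our argument gives projectivity itself for all radii, nor whether it can be adapted to varieties with empty ordinary locus.

\begin{notation}
We work over a sufficiently large finite extension $K$ of $\Q_p$, with uniformizer $\varpi$, and $\val(p)=1$. Points of rigid spaces are classical points, viewed over $\Cp$. Continuity, compactness, and neighbourhoods refer to the associated Berkovich spaces. For a reduced affinoid algebra $R$, we write $R^\circ$ for the (noetherian) ring of power bounded elements. A Banach $R$-module is \emph{projective} if it is a direct summand of a potentially orthonormalizable one.
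\end{notation}

\section{PEL type Shimura varieties}\label{sec:PEL}

We keep the standing hypotheses of \cite{Br}. The simple algebra $B$ of the PEL datum has center $F$, the ring $\cO=\cO_F\otimes\Z_p=\prod_{\mathfrak p}\cO_{\mathfrak p}$ is unramified, and $\cO_B\otimes\Z_p$ is a matrix algebra of size $n_0$ over $\cO$. Let $Y/\cO_K$ be the smooth moduli scheme of neat level prime to $p$, and let $A$ be its universal abelian scheme. Let $G=\prod G_{\mathfrak p}$ and $\omega$ be the direct factors of $A[p^\infty]$ and $\omega_A$ given by Morita equivalence.

At a point $x$ of $Y_K$, the module $\Lambda_x=\Hom(G_x,\mu_{p^\infty})$ is free over $\cO$, say of rank $h$. Since there are ordinary points, $\omega$ is locally isomorphic to $P\otimes_{\Z_p}\cO_Y$, where $P=\prod\cO_{\mathfrak p}^{a_{\mathfrak p}}$ for suitable integers $a_{\mathfrak p}$. We write $\cO^h=Q\oplus P$, with $P$ spanned at $\mathfrak p$ by the last $a_{\mathfrak p}$ basis vectors and $Q$ by the others. This notation covers types (A) and (C) together.

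The finite \'etale cover $Y_\Iw\to Y_K$ classifies self-dual full flags of $\cO$-submodules of $G[p]$, or equivalently of $\Lambda/p$. A basis $\alpha\colon\cO^h\to\Lambda_x$ is \emph{adapted} if modulo $p$ it takes the standard flag to the given one.

\subsection{The toroidal compactification}
Fix a smooth projective toroidal compactification $X$ of $Y$. Its boundary $D$ is a relative normal crossings divisor, and $A$ extends to a semiabelian scheme over $X$ with $\cO_B$-action \cite[Theorem~6.4.1.1]{Lan}.

For a point $x$ of $Y_K$, let $A_x=\widetilde A_x/\Gamma_x$ be the Raynaud uniformization. The valuation of the period pairing and the polarization $\lambda_x$ give a positive definite quadratic form $q_x$ on the lattice $\Gamma_x$. This construction is additive in the polarization and compatible with pulling back polarizations by isogenies \cite[Chapters~II, III]{FC}. We use three facts from the construction of $X$.
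\begin{enumerate}
\item[(X1)] A positive power of $\det\omega_A$ is globally generated on $X$ \cite[\S7.2.1]{Lan}.
\item[(X2)] There is an effective divisor $E$ with support $D$ such that $(\det\omega_A)^{a}(-E)$ is ample for some $a>0$ (\cite[Theorem~7.3.3.4]{Lan}, \cite[Proposition~4.2]{LSu}).
\item[(X3)] Each of the finitely many strata of $X$ has a lattice $\Gamma$ and nonzero positive semidefinite rational forms $q_j$ on $\Gamma$, the generators of its cone. If $x$ reduces into that stratum, then $(\Gamma_x,q_x)\cong(\Gamma,\sum_j\val(z_j(x))\,q_j)$, where the $z_j$ are local equations of the branches of $D$ \cite[Theorem~6.4.1.1]{Lan}.
\end{enumerate}
The \emph{depth} $\delta(x)$ is the least $c\geq0$ such that $\{\gamma\in\Gamma_x: q_x(\gamma)\le c\}$ spans $\Gamma_x\otimes\Q$. We write $\val E(x)$ for the valuation at $x$ of a local equation of $E$ on $X$.

\begin{lemma}\label{lem:depth}
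There is $c>0$ such that $c^{-1}\delta(x)\le\val E(x)\le c\,\delta(x)$ for all $x$.
\end{lemma}
\begin{proof}
Fix a stratum and put $t_j=\val z_j(x)$. A fixed basis of $\Gamma$ shows that $\delta(x)\le c_1\sum t_j$. For each $j$, every spanning set contains a $\gamma$ with $q_j(\gamma)\neq0$, and the nonzero values of $q_j$ on $\Gamma$ are bounded below. Hence $\delta(x)\geq c_2\max t_j$ with $c_2>0$. Finally $\val E(x)$ is a combination of the $t_j$ with bounded positive integer coefficients.
\end{proof}

\subsection{The Hasse invariant and the canonical subgroup}
Put $\varepsilon_n=1/(2p^{n-1})$, or $\varepsilon_n=3^{-n}$ if $p=3$. Let $\mathcal G$ be a $p$-divisible group of dimension $g$ over $\cO_{\Cp}$, and let $\eta=\Hdg(\mathcal G)$ be the truncated valuation of its Hasse invariant. The Hodge--Tate map $\HT\colon\Hom(\mathcal G,\mu_{p^\infty})\to\omega_{\mathcal G}$ sends $u$ to $u^*(dz/z)$. We use the following results of Fargues' theory.
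\begin{enumerate}
\item[(C1)] If $\eta<\varepsilon_n$, there is a canonical subgroup $H_n$, generically isomorphic to $(\Z/p^n)^g$ and compatible with automorphisms and duality. One has $H_n[p]=H_1$ and $\deg H_1=g-\eta$. If $\eta<\varepsilon_2$, then $\Hdg(\mathcal G/H_1)=p\eta$ and $H_2/H_1$ is canonical in $\mathcal G/H_1$ (\cite[Th\'eor\`eme~6]{Fa2}, \cite[Theorem~3.1.1]{AIP}).
\item[(C2)] The degree of finite flat groups is additive, and it does not decrease along a homomorphism that is generically an isomorphism \cite{Fa1}. If $H\subset\mathcal G[p]$ has order $p^g$ and degree $>g-\varepsilon_1$, then $\eta<\varepsilon_1$ and $H=H_1$ \cite[Proposition~3.1.2]{AIP}.
\item[(C3)] If $\eta<\frac{p-2}{2p-2}$ and $L\subset\mathcal G[p]$ is generically a complement of $H_1$, then $\Hdg(\mathcal G/L)=\eta/p$ and $\mathcal G[p]/L$ is canonical in $\mathcal G/L$ \cite[Proposition~16]{Fa2}.
\item[(C4)] If $\eta<\varepsilon_n$, the kernel of $\omega_{\mathcal G}\to\omega_{H_n}$ lies in $p^{n-\eta(p^n-1)/(p-1)}\omega_{\mathcal G}$, and the $\cO_{\Cp}$-span of the image of $\HT$ in $\omega_{H_n}$ contains $p^{\eta/(p-1)}\omega_{H_n}$ \cite[\S4.2]{AIP}.
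\end{enumerate}
These apply also at points $x$ of bad reduction. Indeed, over $\Cp$ the group $A_x[p^\infty]$ is the product of $\widetilde A_x[p^\infty]$ and a constant group, so it extends to $\cO_{\Cp}$. All the invariants above depend only on the connected part, and hence not on the splitting.

A \emph{radius} $v$ is a tuple $(v_{\mathfrak p})$ of rational numbers in $]0,\frac{p-2}{2p-2}[$. Let $\cY(v)\subset Y_\Iw^\an$ be the locus where $\Hdg(G_{\mathfrak p})\le v_{\mathfrak p}$ for all $\mathfrak p$ and the flag passes through the canonical subgroup. The last condition says that $\alpha(Q)$ is trivial on $H_1$ for adapted $\alpha$. Points of bad reduction are included. We also allow $v$ to be a single number in the same interval, called a \emph{total radius}. In that case we impose $\Hdg(A)=n_0\sum_{\mathfrak p}\Hdg(G_{\mathfrak p})\le v$, and we put $v_{\mathfrak p}=v$. Formulas involving tuples are read one prime $\mathfrak p$ at a time.

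\section{Frames and modular sheaves}\label{sec:sheaves}

\subsection{The weight space}
Let $\bM=\mathrm{Aut}_{\cO}(P)$, a group scheme over $\Z_p$. Let $\bT$ be its diagonal torus, $\bN$ and $\oN$ its upper and lower unipotent subgroups, and $I\subset\bM(\Z_p)$ the matrices that are upper triangular modulo $p$. For a tuple $w=(w_{\mathfrak p})$ of rational numbers $\geq1$, let $\bM(w)$ be the affinoid group of matrices congruent to $1$ modulo $p^w$. The group $I_w=I\cdot\bM(w)$ has an Iwahori decomposition $I_w=\oN_w\bT_w\bN_w$ into its intersections with $\oN$, $\bT$, and $\bN$. The factor $\oN_w$ is a finite disjoint union of polydiscs of radius $p^{-w}$.

Let $\cW$ be the rigid space of continuous characters of $\bT(\Z_p)$. The affinoid $\cW(w)$ consists of the characters that send $\bT(\Z_p)\cap\bM(\lfloor w\rfloor)$ into $1+p\cO_{\Cp}$. A \emph{coefficient ring} is a smooth affinoid algebra $R$ with a map $\chi\colon\Sp R\to\cW(w)$, for example a point or an affinoid open. We put $\kappa=-w_0\chi$, where $w_0$ is the longest element of the Weyl group of $\bM$. On the subgroup above, $\kappa=\exp\circ\,\ell\circ\log$ for a $\Z_p$-linear map $\ell$ with values in $pR^\circ$. This formula extends $\kappa$ analytically to $\bT_w$.

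\subsection{Hodge--Tate frames}
The pair $(v,w)$ is \emph{admissible} if $v<\varepsilon_n$ and $w\le n-vp^n/(p-1)$ for some $n$. We always assume this. Then $(v/p,w)$ and $(v/p,w+1)$ are admissible too. Let $\cT\to Y_\Iw$ be the right $\bM$-torsor of \emph{frames}, that is, of $\cO$-linear isomorphisms $P\otimes\cO_{Y_\Iw}\to\omega$. For an adapted basis $\alpha$ at $x$, put
\[
s_\alpha=\HT\circ\,\alpha|_P\colon P\otimes\cO_{\Cp}\to\omega_x .
\]
Here $\omega_x$ is the lattice given by the semiabelian model.

\begin{lemma}\label{lem:point}
Let $x\in\cY(v)$.
\begin{enumerate}
\item The image of $s_\alpha$ contains $p^{v/(p-1)}\omega_x$. In particular $s_\alpha$ is a frame over $\Cp$.
\item The coset $s_\alpha I_w$ does not depend on the adapted basis $\alpha$.
\item If $u\in\Lambda_x$ is trivial on $H_1$, then $\HT(u)\in p^{1-v}\omega_x$. Otherwise $\HT(u)\notin p^{1/2}\omega_x$.
\end{enumerate}
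\end{lemma}
\begin{proof}
The map $\Lambda_x\to\omega_{H_n}$ factors through the points of the Cartier dual $H_n^D$, which $\alpha$ identifies with $P/p^n$. By (C4) for $H_1$, we have $p^{v/(p-1)}\omega_x\subset\operatorname{im}s_\alpha+p^{1-v}\omega_x$. Since $1-v>v/(p-1)$, Nakayama's lemma gives (1).

For a second adapted basis $\alpha'$, the two identifications with $P/p^n$ differ by some $\gamma\in I$. By (C4) and (1), the map $s_{\alpha'}-s_\alpha\gamma$ takes values in $p^{n-v(p^n-1)/(p-1)}\omega_x\subset p^w\operatorname{im}s_\alpha$. This gives (2).

The first part of (3) is (C4). If $u$ is not trivial on $H_1$, then $\HT(u)\equiv s_\alpha(u')$ modulo $p^{1-v}\omega_x$ for some $u'\in P\setminus pP$. We conclude by (1), because $v/(p-1)<1/2<1-v$.
\end{proof}

Let $\cI_{v,w}\subset(\cT/\bN)^\an$ be the union of the images of the cosets $s_\alpha I_w$, for $x\in\cY(v)$. We now describe it locally, up to the boundary.

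\subsection{Charts}
Fix an integer $r\geq w+3$. Let $Y_r\to Y_\Iw$ be the finite \'etale cover of adapted bases of $\Lambda/p^r$. It is a torsor under a finite group $\Delta$. Let $Z$ be the normalization of $X$ in $Y_r$. We keep the names $D$ and $E$ for their pullbacks to $Z$.

\begin{lemma}\label{lem:HT}
There is an $\cO$-linear map $\HT_r\colon\cO^h\to H^0(Z,\omega/p^r)$ that specializes to $\HT\circ\,\alpha$ modulo $p^r$ at each point of $Y_r$.
\end{lemma}
\begin{proof}
For $u\in\cO^h$, the character $\alpha(u)$ is a function $z$ with $z^{p^r}=1$, defined over $Y_r$ on the flat quasi-finite $Z$-group $G[p^r]$. It extends over the preimage of $Y$, because there the Cartier dual of $G[p^r]$ is finite and $Z$ is normal. It extends over $Z_K$, because there $G[p^r]$ is \'etale, hence normal. The rest of $Z$ has codimension at least $2$. By normality of $Z$ and flat base change, $z$ extends to all of $G[p^r]$. Take $dz/z\in\omega_{G[p^r]}=\omega/p^r$.
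\end{proof}

Let $Z(v)\subset Z_K^\an$ be the compact domain cut out by the conditions on $\Hdg$ defining $\cY(v)$. Let $\Omega(v)\subset Z(v)$ be the locus where $\HT_r|_Q$ has norm $<p^{-1/2}$. By Lemma~\ref{lem:point}(3) and continuity, $\Omega(v)$ is open and closed in $Z(v)$, and $\Omega(v)\setminus D$ is the preimage of $\cY(v)$. Moreover $\Omega(v)$ is a neighbourhood of $\Omega(v/p)$ in $Z_K^\an$.

A \emph{chart} is an affinoid $W\subset\Omega(v)$ with an $\cO$-linear map $s\colon P\to\omega(W)$ that is congruent to $\HT_r|_P$ modulo $p^{r-1}$ at every point.

\begin{lemma}\label{lem:charts}
The space $\Omega(v)$ is covered by finitely many charts. The space $\Omega(v/p)$ is contained in a finite union of affinoids $W'$, each relatively compact in a chart $W$. On a chart, $s$ is a frame, and $s(x)\in s_\alpha\bM(w+1)$ at each point $x\notin D$ with basis $\alpha$ modulo $p^r$. On an overlap, the frames of two charts differ by a morphism to $\bM(w+1)$.
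\end{lemma}
\begin{proof}
Lift $\HT_r|_P$ to $\omega$ over an affine open of $Z$. The lift is congruent to $\HT_r|_P$ modulo $p^r$ at the points that reduce into this open. By continuity, the congruence holds modulo $p^{r-1}$ on a neighbourhood of those points. Such neighbourhoods cover $Z_K^\an$. The first two assertions follow, since $\Omega(v)$ and $\Omega(v/p)$ are compact and $Z_K$ is proper.

Lemma~\ref{lem:point}(1) gives $p^{r-1}\omega_x\subset p^{w+1}\operatorname{im}s_\alpha$, so $s(x)\in s_\alpha\bM(w+1)$. It also bounds $|\det s|$ from below outside $D$. The remaining assertions follow by continuity.
\end{proof}

Thus the pullback of $\cI_{v,w}$ to $W\setminus D$ is $s\cdot\oN_w\bT_w\cong(W\setminus D)\times\oN_w\times\bT_w$. Descending by $\Delta$, we see that $\cY(v)$ and $\cI_{v,w}$ are admissible opens.

\begin{defi}
The \emph{modular sheaf} $\cV_R$ assigns to a quasi-compact open $W\subset\Omega(v)$ the bounded analytic functions $f$ on the pullback of $\cI_{v,w}\times\Sp R$ to $W\setminus D$ that satisfy $f(\tau u)=\kappa(u)f(\tau)$ for $u\in\bT_w$.
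\end{defi}

\begin{prop}\label{prop:local}
Put $V=\cO(\oN_w)\hot R$. On a chart $(W,s)$, the formula $f_s(x,\bar n)=f(s(x)\bar n)$ identifies $\cV_R(W)$ with $\cO(W)\hot V$. If the $w_{\mathfrak p}$ are integers, a change of $s$ preserves the lattice $\cO(W)^\circ\hot V^\circ$, where $V^\circ=\cO(\oN_w)^\circ\hot R^\circ$, and is the identity on it modulo $p$.
\end{prop}
\begin{proof}
On a normal rigid space, bounded analytic functions extend across nowhere dense analytic subsets \cite[Theorem~1.6]{Lu}. Applied to $W\times\oN_w\times\Sp R$, this gives the first assertion.

Let $s'=sg$ with $g\colon W\to\bM(w+1)$. Write $\bar n^{-1}g(x)\bar n=\bar n_1un_1$ in the Iwahori decomposition of $\bM(w+1)$. Then
\[
f_{s'}(x,\bar n)=\kappa(u)\,f_s(x,\bar n\bar n_1).
\]
We have $\kappa(u)=\exp(\ell(\log u))\equiv1$ modulo $p$. Rescale each polydisc of $\oN_w$ by $p^w$ to a unit polydisc. The substitution $\bar n\mapsto\bar n\bar n_1$ then changes each coordinate by $p$ times a power series with coefficients in $\cO(W)^\circ$.
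\end{proof}

\section{Modular forms}\label{sec:forms}

\begin{defi}
Put $\rM^R_{v,w}=\cV_R(\Omega(v))^\Delta$. This is the Banach $R$-module of bounded functions on $\cI_{v,w}\times\Sp R$ that are homogeneous of weight $\kappa$. Let $|f|_x$ be the supremum of $|f|$ above $x\in\cY(v)$. The submodule $\rS^R_{v,w}$ of \emph{cuspforms} consists of the $f$ such that $|f|_x=O(p^{-\epsilon\delta(x)})$ for some $\epsilon>0$. We use the superscript $\chi$ or $\cU$ when $\Sp R$ is a point $\chi$ or an open $\cU$.
\end{defi}

These modules do not depend on $X$ or $r$. Dividing by a local equation of $mE$, we see that
\begin{equation}\label{eq:order}
f\text{ is a section of }\cV_R(-mE)\iff|f|_x=O(p^{-m\val E(x)}).
\end{equation}

\begin{lemma}\label{lem:cusp}
A form is cuspidal if and only if it vanishes at the points of $D\cap\Omega(v)$. In particular $\rS^R_{v,w}$ is closed in $\rM^R_{v,w}$. There is $\epsilon_0>0$, independent of $R$, such that every $f\in\rS^R_{v,w}$ satisfies $|f|_x=O(p^{-\epsilon_0\delta(x)})$.
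\end{lemma}
\begin{proof}
Cuspforms vanish on $D$ by Lemma~\ref{lem:depth} and continuity. Conversely, take a chart on which $E$ has an equation $z$. Let $J\subset\cO(W)$ be the radical of $(z)$, and choose $k$ with $J^k\subset(z)$. If $f$ vanishes on $D$, then $f_s\in J\cdot(\cO(W)\hot V)$, so $|f|_x=O(|z(x)|^{1/k})$. Finitely many charts suffice, and Lemma~\ref{lem:depth} gives $\epsilon_0$.
\end{proof}

\begin{rmk}
These are the spaces of \cite{Br}. The sheaf called $\mathcal F$ there has fibre $\operatorname{im}s_\alpha$. The forms of \cite[\S3]{Br} are homogeneous functions on an open subspace of $\cT/\bN$ over the compactification. This subspace consists of the flags of $\mathcal F$, with bases of the graded pieces, that agree modulo $p^w$ with those given by a basis of $H_n^D$ compatible with the level structure. Outside the boundary it is $\cI_{v,w}$. Proposition~\ref{prop:local} and Lemma~\ref{lem:cusp} show that our two growth conditions mean regularity and vanishing along the boundary. For a dominant algebraic $\chi$, the classical sheaf $\omega^\chi$ consists of the functions of weight $\kappa$ on all of $\cT/\bN$, so classical forms restrict to elements of $\rM^\chi_{v,w}$.
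\end{rmk}

\section{Hecke operators}\label{sec:hecke}

Let $t$ be a diagonal automorphism of $\cO[1/p]^h$ whose entries at each $\mathfrak p$ are powers $p^{e_1},\dots,p^{e_h}$. We call $t$ \emph{dominant} if $e_1\geq\dots\geq e_h$ at each $\mathfrak p$, and \emph{strictly dominant} if all these inequalities are strict. Let $t_P\in\bT(\Q_p)$ be its restriction to $P$.

A \emph{correspondence of type $t$} consists of finite \'etale maps $p_1,p_2\colon C\to Y_\Iw$ and an $\cO_B$-linear quasi-isogeny between $p_1^*A$ and $p_2^*A$ with the following property. At each point of $C$, with images $x$ and $y$, there is an adapted basis $\alpha$ of $\Lambda_x$ such that $\alpha t$ is an adapted basis of $\Lambda_y$. Here and below we use the quasi-isogeny to identify $\Lambda_x[1/p]$ with $\Lambda_y[1/p]$, and frames at $x$ with frames at $y$. Using the trace of $p_1$, we define
\begin{equation}\label{eq:hecke}
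([C]f)(x,\tau)=\sum_{c\in p_1^{-1}(x)}f(p_2(c),\tau t_P).
\end{equation}

\begin{prop}\label{prop:hecke}
If $t$ is dominant, then \eqref{eq:hecke} defines an operator of norm at most $1$ on $\rM^R_{v,w}$. If $t$ is strictly dominant, it defines a map $\rM^R_{v/p,w+1}\to\rM^R_{v,w}$ of norm at most $1$. These maps preserve cuspforms.
\end{prop}
\begin{proof}
Let $x\in\cY(v)$, and let $y$ and $\alpha$ be as above. We first locate $y$, working at one prime $\mathfrak p$, with $a=a_{\mathfrak p}$. If $a$ is $0$ or $h$ there is nothing to check. A basis $\gamma$ of $\Lambda_{x,\mathfrak p}[1/p]$ determines a $p$-divisible group $G_\gamma$ isogenous to $G_{x,\mathfrak p}$, and a finite flat subgroup $H_\gamma\subset G_\gamma[p]$, the annihilator of $\gamma(Q)$. Up to a scalar, $t$ is a product of matrices $t_j=\mathrm{diag}(p,\dots,p,1,\dots,1)$ with $j$ ones. Consider one step $\gamma'=\gamma t_j$.

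If $j\geq a$, the isogeny $G_\gamma\to G_{\gamma'}$ induces a generic isomorphism $H_\gamma\to H_{\gamma'}$. If $j\le a$, the complementary isogeny induces a generic isomorphism $G_{\gamma'}[p]/H_{\gamma'}\to G_\gamma[p]/H_\gamma$. In both cases $\deg H_{\gamma'}\geq\deg H_\gamma$ by (C2). So at each step $H_\gamma$ remains canonical and $\Hdg$ does not increase. By (C3), the step $t_a$ divides $\Hdg$ by $p$. Hence $y\in\cY(v)$, and $y\in\cY(v/p)$ if $t$ is strictly dominant.

By functoriality of $\HT$ we have $s_{\alpha t}=s_\alpha t_P$. For $\bar n\in\oN_w$ and $u\in\bT_w$, it follows that
\[
(s_\alpha\bar nu)\,t_P=s_{\alpha t}\,(t_P^{-1}\bar nt_P)\,u .
\]
The element $t_P^{-1}\bar nt_P$ lies in $\oN_w$, and in $\oN_{w+1}$ if $t$ is strictly dominant. This proves the first two assertions. (For the second, extend $f$ to $\cI_{v/p,w+1}\bT_w$ by homogeneity.)

A multiple of the quasi-isogeny is an isogeny $\psi\colon A_y\to A_x$. Since $C$ has finitely many components, there is a constant $b$ such that $b\lambda_y-\psi^*\lambda_x$ is always a polarization. Then $q_x\circ\psi\le b\,q_y$, so $\delta(x)\le b\,\delta(y)$. Hence cuspforms are preserved.
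\end{proof}

Dominant types multiply under composition, by the usual relation between Iwahori double cosets, and the operators \eqref{eq:hecke} compose as the correspondences do. From now on $\TT$ is the algebra generated by any commuting family of correspondences of dominant type, and $U\in\TT$ is a nonzero multiple of one of strictly dominant type.

This includes the Hecke algebra of \cite[\S4]{Br}. The spherical operators outside $p$ have type $1$, the operators $U^\pm_{i,j}$ at $p$ have dominant types, and their product $U$ has strictly dominant type. When there are several primes above $p$, a convention is needed to polarize the quotients that define $U^\pm_{i,j}$. Our definition imposes no condition on the polarizations, so it covers any convention for which these operators commute.

\begin{lemma}\label{lem:compact}
The operator $U$ is completely continuous on $\rM^R_{v,w}$, and on $\rS^R_{v,w}$, whenever the module in question is projective. This is always the case if $R$ is a field.
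\end{lemma}
\begin{proof}
Take $W_i'\Subset W_i$ as in Lemma~\ref{lem:charts}. Let $\rho(f)$ be the family of restrictions of the $f_{s_i}$ to $W_i'\times\oN_{w+1}\times\Sp R$. Proposition~\ref{prop:hecke} gives $\|Uf\|\le\|\rho(f)\|$. The restriction maps $\cO(W_i\times\oN_w)\to\cO(W_i'\times\oN_{w+1})$ are completely continuous over $K$, and $R^\circ$ is noetherian. So for each $k$, the image of the unit ball under $\rho$ is finitely generated over $R^\circ$ modulo elements of norm $\le p^{-k}$. By the inequality, the same holds for $U$. Extend $U$ by zero to a module with an orthonormal basis. It is then the limit of its composites with the projections onto finitely many basis vectors.
\end{proof}

We say that $(v',w')$ is \emph{finer} than $(v,w)$ if $\cY(v')\subset\cY(v)$ and $w'\geq w$.

\begin{lemma}\label{lem:radii}
Let $(v',w')$ be finer than $(v,w)$, and let $\Pi$ be a polynomial over $R$ with invertible constant term. The restriction maps $\rM^R_{v,w}\to\rM^R_{v',w'}$ and $\rS^R_{v,w}\to\rS^R_{v',w'}$ induce $\TT$-linear isomorphisms on the kernels of $\Pi(U)$.
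\end{lemma}
\begin{proof}
For large $e$, the pair $(v/p^e,w+e)$ is finer than $(v',w')$. By Proposition~\ref{prop:hecke}, $U^e$ gives a map in the opposite direction. Both composites are $U^e$, which is invertible on the kernel of $\Pi(U)$.
\end{proof}

\section{Cuspidal forms and eigenvarieties}\label{sec:eigen}

\subsection{Forms vanishing to high order}
We first recall why a power of the Hasse invariant lifts to $X$. By (X1), some power of it is a section of $\cL/p$, where $\cL$ is a globally generated power of $\det\omega_A$. The scheme $\operatorname{Spec}_X(\operatorname{Sym}\cL)$ is proper over an affine space, so $\bigoplus_{k\geq0}H^1(X,\cL^k)$ is a noetherian module. Its torsion is therefore killed by some $p^b$. The $p^b$-th power of our section lifts modulo $p^{b+1}$. The obstruction to lifting it to $X$ is thus $p^b$ times a torsion class, and it vanishes.

So we may fix a positive power $\cL$ of $\det\omega_A$, generating sections $\sigma_1,\dots,\sigma_k$ of $\cL$, and a section $\sigma_0$ that lifts the $N$-th power of the Hasse invariant. Call an admissible pair $(v,w)$ \emph{standard} if $v<1/N$ is a total radius and the $w_{\mathfrak p}$ are integers. Any two pairs have a common standard refinement. Until Subsection~\ref{sub:eigen} we fix a standard pair $(v,w)$, and the cover $Z$.

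\begin{prop}\label{prop:serre}
There is $m\geq1$ such that, for every total radius $v'\le v$, the Banach $R$-module
\[
\mathrm P^R(v')=H^0(\Omega(v'),\cV_R(-mE))^\Delta
\]
is projective, and $\mathrm P^R(v')\hot_RR'=\mathrm P^{R'}(v')$ for every map $R\to R'$ of coefficient rings.
\end{prop}
\begin{proof}
\emph{A projective embedding.} Write $Nv=b/c$ with $b,c$ positive integers. Then $Z(v)$ is the preimage of the closed unit polydisc $\mathbb B^k$ under the morphism
\[
(\sigma_0^c:p^b\sigma_1^c:\dots:p^b\sigma_k^c)\colon Z_K\to\mathbb P^k .
\]
The section $\sigma_0$ trivializes $\cL$ on $Z(v)$. Since $Z\to X$ is finite, (X2) gives a closed immersion $\Omega(v)\hookrightarrow\mathbb B^k\times\mathbb P^l$ with $\cO(1)\cong\cO(-m_1E)$ for some $m_1\geq1$. The same description for $v'$ shows that $\Omega(v')$ is cut out in $\Omega(v)$ by finitely many inequalities $|g|\le1$, with $g\in\cO(\Omega(v))$.

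\emph{A formal model.} The embedding gives a flat formal model $\mathfrak Z$ of $\Omega(v)$ that is projective over $\cO_K\langle T_1,\dots,T_k\rangle$. After an admissible blow-up, a given finite covering by charts comes from an open covering of $\mathfrak Z$ \cite[\S4]{BL}. We then normalize $\mathfrak Z$ in its generic fibre. This is a finite map, as $\Omega(v)$ is reduced and $K$ is discretely valued. Both operations preserve projectivity, and the new model has an ample line bundle $\mathfrak L$ whose generic fibre is a positive power of $\cO(1)$. Choose a finite affine covering of it that refines the charts and trivializes $\mathfrak L$. Let $W_i$ be the generic fibres of its members. The ring of the intersection indexed by a set $J$ is $\cO(W_J)^\circ$.

\emph{Serre vanishing.} Choose $j\geq1$ such that $\mathfrak L^j$ has no higher cohomology on the special fibre $\mathfrak Z_0$. Define $m$ by requiring that the generic fibre of $\mathfrak L^j$ be $\cO(-mE)$. Let $C^\bullet$ be the alternating \v Cech complex of $\cV_R(-mE)$ for the covering $(W_i)$. By Proposition~\ref{prop:local}, the lattices $\cO(W_J)^\circ\hot V^\circ$, twisted by $\mathfrak L^j$, form a subcomplex $C_\circ^\bullet$, and
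\[
C^\bullet_\circ/\varpi=\check C^\bullet(\mathfrak Z_0,\mathfrak L^j)\otimes_{\cO_K/\varpi}V^\circ/\varpi .
\]
This complex is exact in positive degrees. The terms of $C_\circ^\bullet$ are complete and torsion free, so by successive approximation $C_\circ^\bullet$ and $C^\bullet$ are exact in positive degrees too.

\emph{Shrinking the radius.} Let $g\in\cO(\Omega(v))$, and let $C_g^\bullet$ be the complex obtained by intersecting the covering with $\{|g|\le1\}$. There is an exact sequence
\[
0\to C^\bullet\langle T\rangle\xrightarrow{\,T-g\,}C^\bullet\langle T\rangle\to C_g^\bullet\to0 .
\]
Indeed, this is standard for each $\cO(W_J)$, and $\hot V$ is exact on $K$-Banach spaces. By the open mapping theorem, $C^\bullet\langle T\rangle$ is exact in positive degrees. Hence so is $C_g^\bullet$. Repeating this, we find that the \v Cech complex $C^\bullet_R(v')$ of $\cV_R(-mE)$ on $\Omega(v')$ is exact in positive degrees.

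\emph{Conclusion.} The complex $C^\bullet_R(v')$ is bounded, and each term is the completed tensor product of a $K$-Banach space with $R$. A continuous surjection onto a projective Banach module splits. By descending induction, the exact sequence
\[
0\to H^0(\Omega(v'),\cV_R(-mE))\to C^0_R(v')\to C^1_R(v')\to\cdots
\]
is split. So its first term is projective, and it remains exact after applying $\hot_RR'$. Since $C^\bullet_R(v')\hot_RR'=C^\bullet_{R'}(v')$, the first term commutes with base change. Averaging over $\Delta$ finishes the proof.
\end{proof}

\subsection{Frobenius}
Let $C_0$ be the correspondence that classifies a point $x$ of $Y_\Iw$ together with an $\cO$-stable Lagrangian subgroup $L\subset G_x[p]$ complementary to the annihilator of $\alpha(Q)$. The map $p_2$ divides $A_x$ by the subgroup corresponding to $L$, and the polarization of the quotient pulls back to $p\lambda_x$. The flag on the annihilator of $\alpha(Q)$ is pushed forward and then completed by duality. The type of $C_0$ is $p\cdot\mathrm{id}_Q\oplus\mathrm{id}_P$, so $t_P=1$. Let $d>0$ be the degree of $p_1$.

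\begin{lemma}\label{lem:frob}
For each admissible pair $(v',w)$ there is a map $\Phi\colon\rM^R_{v',w}\to\rM^R_{v'/p,w}$, linear and functorial in $R$, with the following properties.
\begin{enumerate}
\item The operator $[C_0]$ maps $\rS^R_{v'/p,w}$ to $\rS^R_{v',w}$, and $[C_0]\circ\Phi=d$.
\item If $|f|_x=O(p^{-\epsilon\delta(x)})$, then $|\Phi f|_y=O(p^{-p\epsilon\delta(y)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (C3), $p_2$ maps $p_1^{-1}\cY(v')$ to $\cY(v'/p)$. With the proof of Proposition~\ref{prop:hecke}, this gives the first part of (1).

We claim that this map is bijective on geometric points. Let $y\in\cY(v'/p)$. For any preimage $(x,L)$, the subgroup $G_x[p]/L$ is canonical in $G_y$ by (C3). This forces $G_x=G_y/H_1$ and $L=G_y[p]/H_1$, and the polarization and level structures of $x$ are then determined by those of $y$. Conversely, by (C1) the group $G_y/H_1$ has $p$ times the Hodge heights of $G_y$, and its canonical subgroup $H_2/H_1$ is complementary to $G_y[p]/H_1$. So these formulas do define a preimage.

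The map is also \'etale and quasi-compact, hence an isomorphism. Put $\phi=p_1\circ p_2^{-1}\colon\cY(v'/p)\to\cY(v')$. Since $t_P=1$, we have $s_{\alpha t}=s_\alpha$, so the fibres of $\cI$ at $y$ and at $\phi(y)$ are identified. Define
\[
(\Phi f)(y,\tau)=f(\phi(y),\tau).
\]
Each of the $d$ terms of $([C_0]\Phi f)(x,\tau)$ equals $f(x,\tau)$, which proves (1).

Let $x=\phi(y)$. The kernel of $A_y\to A_x$ is connected, so it lies in $\widetilde A_y$, and the isogeny identifies $\Gamma_y$ with $\Gamma_x$. It pulls $\lambda_x$ back to $p\lambda_y$. Hence $q_x=p\,q_y$ and $\delta(x)=p\,\delta(y)$, which proves (2).
\end{proof}

\subsection{Projectivity of the space of cuspforms}

\begin{theorem}\label{thm:proj}
Let $(v,w)$ be standard. Then $\rS^R_{v,w}$ is a projective Banach $R$-module, and $\rS^R_{v,w}\hot_RR'=\rS^{R'}_{v,w}$ for every map $R\to R'$ of coefficient rings. In particular, specialization to any weight is surjective.
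\end{theorem}
\begin{proof}
Take $c$, $\epsilon_0$, and $m$ from Lemma~\ref{lem:depth}, Lemma~\ref{lem:cusp}, and Proposition~\ref{prop:serre}. Then choose $e$ with $p^e\epsilon_0\geq cm$. For $f\in\rS^R_{v,w}$, Lemma~\ref{lem:frob}(2) gives
\[
|\Phi^ef|_y=O(p^{-p^e\epsilon_0\delta(y)})=O(p^{-m\val E(y)}).
\]
By \eqref{eq:order}, $\Phi^ef$ lies in $\mathrm P^R(v/p^e)$, and all elements of this module are cuspforms. We obtain maps
\[
\rS^R_{v,w}\xrightarrow{\ \Phi^e\ }\mathrm P^R(v/p^e)\xrightarrow{\ d^{-e}[C_0]^e\ }\rS^R_{v,w},
\]
which are continuous by the closed graph theorem. Their composite is the identity, and they are functorial in $R$. So $\rS^R_{v,w}$ is a direct summand of a projective module, and its base change map is a direct summand of an isomorphism.
\end{proof}

\subsection{The eigenvariety}\label{sub:eigen}
We recall Buzzard's construction \cite[Construction~5.7, Lemmas~5.8 and~5.9]{Bu}. Let $R$ be a reduced equidimensional affinoid algebra. Let $S$ be a projective Banach $R$-module with a continuous action of $\TT$ such that $U$ is completely continuous. One obtains a rigid space that is finite over the spectral variety $\{\det(1-TU)=0\}$ and equidimensional of dimension $\dim R$. Its points are the finite slope systems of eigenvalues in the fibres of $S$.

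This space is glued from the following affinoids. Let $\cU\subset\Sp R$ be an affinoid open over which $\det(1-TU)$ has a polynomial factor, with constant term $1$ and invertible leading coefficient, that is coprime to its cofactor. Let $\Pi$ be the reciprocal polynomial of this factor. Then $S_\Pi=\ker\Pi(U)$ is a finite projective direct summand of $S\hot_R\cO(\cU)$, and $\Pi(U)$ is invertible on its complement. The affinoid is $\Sp\TT_\Pi$, where $\TT_\Pi$ is the $\cO(\cU)$-algebra generated by $\TT$ in $\operatorname{End}(S_\Pi)$.

\begin{proof}[Proof of Theorem~B]
Let $(v,w)$ be standard. By Theorem~\ref{thm:proj} and Lemma~\ref{lem:compact}, the construction applies to $\rS^{\cW(w)}_{v,w}$, and the fibres of this module are the spaces $\rS^\chi_{v,w}$. By Lemma~\ref{lem:radii}, the series $\det(1-TU)$ of two standard pairs agree at each weight where both are defined, so they agree on their common domain. By the same lemma the modules $S_\Pi$ agree. The resulting spaces therefore glue to $\cE\to\cW$.

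For an arbitrary pair $(v,w)$, let $\cE_{v,w}$ be the part of $\cE$ above $\cW(w)$. Compare $(v,w)$ with a finer standard pair. Lemma~\ref{lem:radii} shows that $\rS^\chi_{v,w}$ has the same finite slope eigenforms and the same characteristic series. It also identifies $S_\Pi$, for $\cU\subset\cW(w)$, with the kernel of $\Pi(U)$ in $\rS^\cU_{v,w}$. This proves (1).

Let $f\in\rS^\chi_{v,w}$ be a finite slope eigenform. Enlarging $K$, we may assume that it is defined over $K$. Its point $x_f$ lies in some $\Sp\TT_\Pi$, with $\cU\subset\cW(w)$ connected. The algebra $\TT_\Pi$ is finite and torsion free over $\cO(\cU)$, so each irreducible component through $x_f$ maps onto $\cU$. The map $\TT\to\TT_\Pi$ is the family required in (2).

Suppose that the weight map is unramified at $x_f$, and let $\mathfrak m$ be the ideal of $\chi$. After shrinking $\cU$, there is an idempotent $\iota\in\TT_\Pi$ such that $x_f$ is the only point of $\iota\TT_\Pi$ above $\chi$. Then $\iota\TT_\Pi/\mathfrak m=K$. By Nakayama's lemma, after shrinking $\cU$ again, the map $\cO(\cU)\to\iota\TT_\Pi$ is surjective. So $\TT$ acts on $\iota S_\Pi$ by scalars, and $U$ acts by a unit. The form $f$ lies in $\iota S_\Pi/\mathfrak m\,\iota S_\Pi$, and any lift of it to $\iota S_\Pi\subset\rS^\cU_{v,w}$ proves (3).
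\end{proof}

\section{Classicity results}\label{sec:class}

It remains to prove the last assertion of Theorem~A. Let $\chi$ be a dominant algebraic weight. We use the following theorem of Bijakowski, Pilloni, and Stroh \cite{BPS}, stated in the notation of \cite{Br}. The index $i$ runs through the primes above $p$ of the maximal totally real subfield of $F$, the $d_i$ are their degrees, and the $k^\pm_{i,s,j}$ are the coordinates of $\chi$. An overconvergent section of $\omega^\chi$ is classical if it is an eigenvector of each normalized operator $U^\pm_{i,a_i^\pm}$, with slope less than
\begin{equation}\label{eq:BPS}
\min_s\bigl(k^+_{i,s,a_i^+}+k^-_{i,s,a_i^-}\bigr)-d_ia_i^+a_i^-
\qquad\text{or}\qquad
\min_s k_{i,s,a_i}-\frac{d_ia_i(a_i+1)}2
\end{equation}
in type (A) or (C) respectively.

For a simple root $\beta$ of $\bM_K$, put $m_\beta=\langle\kappa,\beta^\vee\rangle+1$.

\begin{theorem}\label{thm:class}
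Let $f\in\rM^\chi_{v,w}$ be a finite slope eigenform. Suppose that for each simple root $\beta$ there is an operator $[C]\in\TT$, of dominant type $t$, whose eigenvalue on $f$ has valuation less than $m_\beta\val\beta(t_P)$. Then $f$ is an overconvergent section of $\omega^\chi$. If its slopes also satisfy the bounds \eqref{eq:BPS}, it is classical.
\end{theorem}
\begin{proof}
Algebraic weights lie in $\cW(1)$, so by Lemma~\ref{lem:radii} we may take $w=1$. Then $\oN_w$ is a single polydisc. View $f$ as an $\bN$-invariant function on an open subspace of $\cT^\an$. For the action of $\operatorname{Lie}\bM$ by right translation, it is a highest weight vector of weight $\kappa$.

Let $X_{-\beta}$ be a root vector. The function $g=X_{-\beta}^{m_\beta}f$ is again $\bN$-invariant, and it is bounded by the Cauchy estimates. So it is a modular form, with $\kappa$ replaced by $\kappa-m_\beta\beta$. Formula \eqref{eq:hecke} gives $X_{-\beta}[C]=\beta(t_P)[C]X_{-\beta}$. Hence $[C]$ multiplies $g$ by a scalar of negative valuation. Since $[C]$ has norm at most $1$, we get $g=0$.

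The relations $X_{-\beta}^{m_\beta}f=0$ say that $f$ generates a quotient of the irreducible finite dimensional module of highest weight $\kappa$. On a chart, the Taylor series of each $f_s(x,\cdot)$ is therefore that of a matrix coefficient of this module, that is, of an element of the algebraic induction of $\kappa$. As $\oN_1$ is connected, $f$ is a section of $\omega^\chi$. The last assertion is the theorem of \cite{BPS} quoted above.
\end{proof}

\end{document}
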